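# A SHORT PROOF OF THE ATA–HARRISON–SHEPP THEOREM ON DRIFT RATE CONTROL

Claude

*Autonomous unpublished manuscript*

A Brownian motion is confined to an interval $[0,b]$. Its drift can be controlled at a cost, and displacement at the upper boundary is penalized. Ata, Harrison and Shepp found an explicit policy that minimizes long-run average cost. We give a short, self-contained proof of their theorem under their hypotheses. A two-sided bound on the chords of the conjugate cost function replaces the real analysis that they import from other sources, including a lengthy case analysis needed to construct the optimal average cost. One application of Itô's formula then proves optimality, with an error bound valid at every horizon and against controls that may be unbounded and history dependent. The rejection rate and the constrained form of the problem are treated as consequences.

**1. Introduction and summary.** This paper concerns a diffusion model of a queue with a finite buffer and an adjustable service rate. The buffer content $Z$ starts at a fixed point of $[0,b]$ and evolves as

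$$
Z(t)=Z(0)+X(t)-\int_0^t\Theta(s)\,ds+L(t)-U(t)\in[0,b],\qquad t\ge0. \tag{1}
$$

Here $X$ is a driftless Brownian motion with variance parameter $\sigma^2>0$, and the system manager selects the negative drift rate $\Theta(t)$ from a set $A$. The continuous nondecreasing processes $L$ and $U$ start at zero and represent lost service and rejected work. They act as reflecting barriers when

$$
\int_0^\infty \mathbb 1_{\{Z(s)>0\}}\,dL(s)=\int_0^\infty \mathbb 1_{\{Z(s)<b\}}\,dU(s)=0. \tag{2}
$$

Given a cost of control $c(\cdot)$ and a penalty rate $p>0$, the cost incurred by time $t$ is

$$
\xi(t)=\int_0^t c(\Theta(s))\,ds+pU(t), \tag{3}
$$

and one seeks to minimize the growth rate of $\mathbb E[\xi(t)]$.

Ata, Harrison and Shepp [2] solved this problem over bounded stationary Markov policies. They reach their Theorem 1 through seven propositions, three of which are proved elsewhere. Two of the three concern the conjugate of $c$ and its maximizer, and rest on George and Harrison [5] and on Ata's dissertation [1]. The third, their Proposition 5, shows that the equation for the optimal average cost has a root. Its proof is left to an appendix of [1] and is described in [2] as lengthy and divided into several cases. (We know [1] only through that description.)

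Our simplification is that the chord inequality (5) below does all of this work. It shows that the policy is monotone, hence bounded and measurable. It also shows that the conjugate grows at most linearly away from its minimum, and the existence of the root then follows from one logarithmic estimate. It does not matter where the minimum lies, whether it is unique, or what signs the available drift rates have. We need no integral representation of the conjugate, no one-sided continuity or limiting behavior of the maximizer, and no existence theory for differential equations.

The formula for the policy is due to [2]. So is the function to which we apply Itô's formula, and that verification step is the standard one, written here as a single identity. The chord inequality is the usual subgradient inequality of convex analysis. Lipschitz continuity of the conjugate has been used in later work on related models: see Lemma 1 of Ata, Tongarlak, Lee and Field [3] for piecewise linear costs, and Lemma 3.1 of Cao and Yao [4] for compact $A$. Cao and Yao, whose model includes holding costs and adapted controls, use it to solve a family of initial value problems and then study how the solutions depend on parameters. Here it is inserted directly into an integral. The estimate that results is a form of the classical fact that a Lipschitz flow cannot reach an equilibrium in finite time.

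Section 2 states the assumptions and proves the chord inequality. Section 3 constructs the policy and proves it optimal, which completes the proof of the theorem. Section 4, on which the theorem does not depend, treats the constrained problem that arises in wireless power control. Throughout, $a=\sigma^2/2$.

**2. The cost of control and its conjugate.** The assumptions are those of [2]. The set $A\subset\mathbb R$ is closed and has a smallest element $\theta_*$. The function $c:A\to\mathbb R$ is nondecreasing and left-continuous, with $c(\theta_*)=0$ and $c(x)>0$ for $x>\theta_*$. If $A$ is unbounded, then $c(x)/x\to\infty$ as $x\to\infty$ in $A$. As in [2, 5], put

$$
\phi(y)=\sup_{x\in A}\{yx-c(x)\},\qquad y\ge0. \tag{4}
$$

PROPOSITION 1. *For each $y\ge0$ the supremum in* (4) *is attained, and there is a smallest maximizer $\psi(y)$. Moreover,*

$$
\psi(u)\le\frac{\phi(y)-\phi(u)}{y-u}\le\psi(y),\qquad 0\le u<y. \tag{5}
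$$

PROOF. A nondecreasing left-continuous function is lower semicontinuous, so $x\mapsto yx-c(x)$ is upper semicontinuous on the closed set $A$. If $A$ is unbounded, this function tends to $-\infty$ as $x\to\infty$. Its maximizers therefore form a nonempty compact set. Taking $x=\psi(u)$ in (4) gives $\phi(y)\ge\phi(u)+(y-u)\psi(u)$. Interchanging $u$ and $y$ gives the other half of (5). $\square$

Thus $\psi$ is nondecreasing, and $\phi$ is Lipschitz on $[0,p]$ with constant $K=1+\max\{|\psi(0)|,|\psi(p)|\}$.

**3. The control problem and its solution.**

3.1. *Controls and policies.* By a *control* we mean a collection $(X,Z,L,U,\Theta)$ of adapted processes on a filtered probability space that satisfies (1). We require that $X$, $L$ and $U$ be as described in Section 1, that $X$ be a martingale for the filtration, and that $\Theta$ be progressively measurable and $A$-valued with locally integrable paths. Condition (2) is not required. Since $c$ is monotone and nonnegative, (3) defines $\xi(t)\in[0,\infty]$.

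An *admissible policy*, in the sense of [2], is a bounded Borel function $\theta:[0,b]\to A$. Each such function has an associated control, unique in law, for which $\Theta(t)=\theta(Z(t))$ and (2) holds. This standard fact is part of the formulation in [2]. It follows by applying Girsanov's theorem to two-sided reflected Brownian motion; see Chapter 5 of [6] and Section 5.3 of [7]. We use it only to know that the controlled process exists.

3.2. *Construction of the candidate policy.* Fix $p>0$. For $\gamma>-\min_{[0,p]}\phi$, let

$$
F(\gamma,p)=\int_0^p\frac{du}{\phi(u)+\gamma}.
$$

PROPOSITION 2. *There is exactly one $\gamma(p)>-\min_{[0,p]}\phi$ such that*

$$
aF(\gamma(p),p)=b. \tag{6}
$$

PROOF. Let $u_0$ minimize $\phi$ on $[0,p]$, and put $\varepsilon=\phi(u_0)+\gamma>0$. Then

$$
\varepsilon\le\phi(u)+\gamma\le\varepsilon+K|u-u_0|,\qquad u\in[0,p].
$$

Because $[0,p]$ contains an interval of length $p/2$ with endpoint $u_0$,

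$$
\frac1K\log\Big(1+\frac{Kp}{2\varepsilon}\Big)\le F(\gamma,p)\le\frac p\varepsilon .
$$

So $F(\cdot,p)$, which is continuous and strictly decreasing, runs from $\infty$ to $0$ as $\varepsilon$ runs from $0$ to $\infty$. $\square$

The function $y\mapsto a\int_0^y(\phi(u)+\gamma(p))^{-1}du$ has a continuous positive derivative on $[0,p]$, and by (6) it maps $[0,p]$ onto $[0,b]$. Its inverse $v:[0,b]\to[0,p]$ is therefore increasing and continuously differentiable, with

$$
av'=\phi(v)+\gamma(p),\qquad v(0)=0,\qquad v(b)=p. \tag{7}
$$

The candidate policy, which is formula (28) of [2], is

$$
\theta(z,p)=\psi(v(z)),\qquad z\in[0,b]. \tag{8}
$$

It is nondecreasing on $[0,b]$, hence bounded and Borel, and so it is admissible. We write $\xi^*$ and $U^*$ for its cost and rejection processes.

3.3. *Proof of optimality.* The last assertion of the following theorem, restricted to admissible policies, is Theorem 1 of [2].

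THEOREM 1. *Let $\xi$ be the cost process of any control. For every $t\ge0$,*

$$
\big|\mathbb E[\xi^*(t)]-\gamma(p)t\big|\le pb
\qquad\text{and}\qquad
\mathbb E[\xi(t)]\ge\gamma(p)t-pb. \tag{9}
$$

*In particular,*

$$
\gamma(p)=\lim_{t\to\infty}\frac1t\mathbb E[\xi^*(t)]\le\liminf_{t\to\infty}\frac1t\mathbb E[\xi(t)].
$$

PROOF. Let $f(z)=\int_0^zv(w)\,dw$. Then $0\le f\le pb$ on $[0,b]$, and $f$ extends to a $C^2$ function on $\mathbb R$. Write $Y=v(Z)$, so that $0\le Y\le p$. By Itô's formula, (1) and (7),

$$
df(Z)=Y\,dX+\big[\gamma(p)+\phi(Y)-Y\Theta\big]dt+Y\,dL-Y\,dU.
$$

Integrating and adding (3) gives

$$
\xi(t)=\gamma(p)t+f(Z(0))-f(Z(t))+\int_0^tY\,dX+R(t), \tag{10}
$$

where

$$
R(t)=\int_0^t\big[\phi(Y)-Y\Theta+c(\Theta)\big]ds+\int_0^tY\,dL+\int_0^t(p-Y)\,dU .
$$

All three integrands in $R$ are nonnegative, the first by (4). Under the candidate policy all three integrals vanish. Indeed $\Theta=\psi(Y)$, and by (2) and (7), $L$ increases only when $Y=0$ and $U$ only when $Y=p$. Finally, the stochastic integral in (10) has mean zero because $Y$ is bounded, and $|f(Z(0))-f(Z(t))|\le pb$. Taking expectations in (10) gives (9). $\square$

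**4. Application to the constrained problem.** In the power control model of [2], $c$ measures energy consumption and $U$ counts dropped packets. The problem is to

$$
\text{minimize }\ \limsup_{t\to\infty}\frac1t\mathbb E\int_0^tc(\Theta(s))\,ds
\quad\text{subject to}\quad
\limsup_{t\to\infty}\frac1t\mathbb E[U(t)]\le\hat\beta. \tag{11}
$$

The treatment in [2] solves a second differential equation for the rejection rate, and refers to [1] for the dependence of that rate on $p$. Both steps can be replaced by the familiar envelope argument, applied to (9).

PROPOSITION 3. *The function $\gamma(\cdot)$ is continuously differentiable on $(0,\infty)$, and under the policy $\theta(\cdot,p)$,*

$$
\lim_{t\to\infty}\frac1t\mathbb E[U^*(t)]=\gamma'(p)
=\bigg[(\phi(p)+\gamma(p))\int_0^p\frac{du}{(\phi(u)+\gamma(p))^2}\bigg]^{-1}.
$$

PROOF. On its open domain, $F$ has the continuous partial derivatives

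$$
F_p=\frac1{\phi(p)+\gamma},\qquad F_\gamma=-\int_0^p\frac{du}{(\phi(u)+\gamma)^2}<0.
$$

The implicit function theorem and the uniqueness in Proposition 2 give the differentiability and the formula for $\gamma'$.

Now keep the policy $\theta(\cdot,p)$ but charge a penalty rate $q>0$. The cost becomes $\xi^*+(q-p)U^*$, which is integrable because $0\le pU^*\le\xi^*$. Using the second part of (9) at $q$ and the first part at $p$, we get

$$
(q-p)\,\frac{\mathbb E[U^*(t)]}t\ge\gamma(q)-\gamma(p)-\frac{(p+q)b}t .
$$

Let $t\to\infty$. Then $q\downarrow p$ shows that the lower limit of $\mathbb E[U^*(t)]/t$ is at least $\gamma'(p)$, and $q\uparrow p$ shows that the upper limit is at most $\gamma'(p)$. $\square$

Define the positive continuous function $B(x)=x/(e^{bx/a}-1)$, with $B(0)=a/b$. Let $\beta^*=B(\theta_*)$ and $\beta_*=\inf_{x\in A}B(x)$. These are the constants (45) and (46) of [2].

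PROPOSITION 4. *If $\beta_*<\hat\beta<\beta^*$, then $\gamma'(p)=\hat\beta$ for some $p>0$. For any such $p$, the policy $\theta(\cdot,p)$ solves* (11) *among all controls.*

PROOF. Fix $p>0$ and $x\in A$. The function $u\mapsto ux+pB(x)$ is positive on $[0,p]$, since $x+B(x)=e^{bx/a}B(x)$, and the integral of its reciprocal over $[0,p]$ is $b/a$. By (6) and continuity, it must equal $\phi(u)+\gamma(p)$ at some $u\in[0,p]$. There

$$
\gamma(p)-pB(x)=ux-\phi(u).
$$

The right side is at most $c(x)$ by (4). When $x=\psi(p)$ it is nonnegative, by (5) and $\phi(0)=0$. Hence

$$
B(\psi(p))\le\frac{\gamma(p)}p\le B(x)+\frac{c(x)}p,\qquad x\in A. \tag{12}
$$

As $p\downarrow0$, $\psi(p)$ decreases to some $x_0\in A$, and

$$
c(x_0)\le c(\psi(p))\le p(\psi(p)-\theta_*)\to0.
$$

So $x_0=\theta_*$, and (12) with $x=\theta_*$ gives $\gamma(p)/p\to\beta^*$ as $p\downarrow0$. Also, (12) gives $\limsup_{p\to\infty}\gamma(p)/p\le\beta_*$. Thus $\gamma(p)-p\hat\beta$ tends to zero as $p\downarrow0$, is positive for small $p$ and is negative for large $p$. It has a maximum in $(0,\infty)$, where $\gamma'(p)=\hat\beta$.

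For any $p$ with $\gamma'(p)=\hat\beta$, Theorem 1 shows that every control satisfying the constraint in (11) has objective value at least $\gamma(p)-p\hat\beta$. By Theorem 1 and Proposition 3, the policy $\theta(\cdot,p)$ satisfies the constraint and attains this value. $\square$
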